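\documentstyle[preprint,aps]{revtex}

\begin{document}

\title{Explicit reversible algorithms preserving the conservation laws of spin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}

We construct spin dynamics algorithms of any even order which need no
iterations, are exactly time reversible, and conserve the spin lengths,
magnetization and total energy exactly. They apply to large systems with
short-range exchange and arbitrary lattice structure. The energy defect of a
decomposition step is deposited in two separated groups of spins, in such a
way that both the step and its inverse are given in closed form. The cost is
linear in the number of spins, and the error per spin is bounded independently
of this number. Energy conservation is proved outside a set of configurations
whose thermal weight is exponentially small in the system size. We show also
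that smooth local algorithms cannot conserve both energy and magnetization,
although one of them has an exactly conserved modified magnetization.

\end{abstract}

The slow modes of a magnet are tied to its conserved quantities. Molecular
dynamics (MD) studies of spin waves, transport and critical relaxation
therefore call for integrators which keep these quantities fixed over long
runs. It is desirable as well that the integrator be time reversible and that
each step take a fixed, small number of operations per spin.

These demands have so far been met only in part. Sublattice decompositions
\cite{Frank,Krech} conserve the energy but not the magnetization, and they need
iterations in the presence of single-site anisotropy. Symplectic schemes
\cite{Frank,Stein,McL} give up exact energy conservation, as they generally
must \cite{Ge}. Omelyan, Mryglod and Folk \cite{OMF} obtained reversible
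mid-point algorithms of the second and fourth orders which conserve all the
integrals of motion. Their step, however, is defined by nonlinear equations for
all the spins, and energy conservation and reversibility hold only in the limit
of converged iterations. Gauss collocation \cite{HLW}, symmetric projection
\cite{Hairer} and the recent energy- and volume-preserving methods for
mechanical systems \cite{McKeon} are implicit too. Explicit corrections applied
after a step restore the energy either approximately \cite{Cai,Garanin} or
exactly, by a scaling of the variables \cite{Tapley}, but they do not keep the
reversibility. The explicit schemes of Ref.~\cite{Bilbao} conserve a numerical
energy instead of the original one.

In this report we remove the iterations while retaining both the conservation
laws and the reversibility. To our knowledge, this combination has not been
achieved before. All the results are analytical, and ``exact'' refers to exact
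arithmetic.

We take $N$ unit spins with the Hamiltonian and equations of motion used in
Refs.~\cite{Krech,OMF} ($\hbar=1$),
\begin{equation}
H=-\sum_{i<j}J_{ij}\big(s_i^xs_j^x+s_i^ys_j^y+\lambda s_i^zs_j^z\big)
-C\sum_i(s_i^z)^2 ,
\label{H}
\end{equation}
\begin{equation}
\dot{\bf s}_i={\bf\Omega}_i\times{\bf s}_i ,\qquad
{\bf\Omega}_i=\partial H/\partial{\bf s}_i .
\label{eom}
\end{equation}
By the magnetization we mean the vector ${\bf M}=\sum_i{\bf s}_i$ in the
isotropic case ($\lambda=1$, $C=0$) and its component $M_z$ otherwise. Sites
with $J_{ij}\ne0$ are called neighbors and form a bond. We assume that the bonds
connect the system, that each site has at most $\Delta$ neighbors, and that
$0<J_0\le|J_{ij}|\le J_1$ on the bonds. No periodicity is required. Distances
between sites are counted in bonds.

A configuration is denoted by $X=\{{\bf s}_i\}$, with the norm
$\|X\|=\max_i|{\bf s}_i|$, and $\Phi_t$ is the exact evolution. We fix an even
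order $p$. The letter $c$ stands for positive constants, possibly different in
different places, which depend only on $\Delta,J_0,J_1,\lambda,C$ and $p$. The
algorithm will contain a threshold $0<\eta\le1$ and two groups of $K=\sigma N$
``cells''. For $N$ above a constant, they can always be chosen with $\sigma$
bounded below in terms of $\Delta$ and $p$ alone.

Our main result is a one-step map $S_\tau$ with the following properties.

(A) {\it For all configurations and all step sizes $\tau$, the map $S_\tau$ is
evaluated by at most $cN$ elementary operations, without solving any equation.
It conserves the spin lengths and magnetization exactly, and
$S_{-\tau}=S_\tau^{-1}$.}

(B) {\it For all configurations and $0<\tau\le1$,}
\begin{equation}
\|S_\tau X-\Phi_\tau X\|\le\frac{c\,\tau^{p+1}}{\sigma\eta},\qquad
\|S_\tau^nX-\Phi_{n\tau}X\|\le\frac{c\,e^{cn\tau}\tau^p}{\sigma\eta} .
\label{acc}
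\end{equation}

(C) {\it Let $0<\tau\le c^{-1}\min\{\eta,(\sigma\eta^2)^{1/(p+1)}\}$. Then
$H(S_\tau X)=H(X)$ exactly for every configuration which is regular in the
sense defined after Eq.~(\ref{gamma}).}

(D) {\it Let the initial configuration be drawn from the Gibbs distribution at
any finite inverse temperature $\beta\ge0$. Take $\eta\le c^{-1}e^{-c\beta}$ and
$\tau$ as in (C). Then the energy is exactly conserved in all of the first $n$
steps with probability at least}
\begin{equation}
1-2n\,2^{-\sigma N/2},\qquad\mbox{provided}\quad
n\tau\le\frac{\sigma\eta^2}{c\,\tau^p} .
\label{prob}
\end{equation}

The idea is as follows. We start from an explicit scheme which conserves
everything except the energy, and we cancel its energy defect by small rotations
of selected spins. Such a correction is normally irreversible, because it changes
the very spins from which the defect was computed. We avoid this by dividing the
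defect into two parts and depositing each part in spins on which it does not
depend. The same amounts can then be recomputed from the output and withdrawn.
This way of securing an explicit inverse is familiar from coupling
transformations \cite{Dinh}. The task is to make it compatible with exact
conservation.

The starting scheme is a bond decomposition of the known type
\cite{Frank,Stein}. We write $H$ as a sum of the terms
$-J_{ij}{\bf s}_i\cdot{\bf s}_j$, $-(\lambda-1)J_{ij}s_i^zs_j^z$ and
$-C(s_i^z)^2$. The first rotates both spins with the constant angular velocity
$-J_{ij}({\bf s}_i+{\bf s}_j)$, and the other two generate uniform rotations
about the $z$ axis. Each of these elementary moves conserves the spin lengths,
the magnetization and the phase-space volume. The bonds can be divided into at
most $2\Delta-1$ classes without common sites, so that the moves are arranged in
layers acting on disjoint sites or pairs. The symmetric product of the layers is
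of the second order. Suzuki's composition \cite{Suzuki} of five steps with the
weights $\xi,\xi,1-4\xi,\xi,\xi$, where $\xi=1/(4-4^{1/(m+1)})$, raises an even
order $m$ to $m+2$. This gives a map $\Psi_\tau=\Psi_{-\tau}^{-1}$ of order $p$,
which consists of a number $L$ of layers depending only on $\Delta$ and $p$.

The Taylor coefficients of $\Psi_\tau X$ and $\Phi_\tau X$ agree up to order
$\tau^p$. For each site, the derivatives of order $p+1$ involve a bounded number
of spins and are thus bounded uniformly in $N$. Hence for $|\tau|\le1$
\begin{equation}
\|\Psi_\tau X-\Phi_\tau X\|\le c|\tau|^{p+1},\qquad
|\delta(X)|\le cN|\tau|^{p+1},
\label{base}
\end{equation}
where $\delta(X)=H(\Psi_\tau X)-H(X)$ is the energy defect. These estimates
remain valid when some spins are replaced by zero vectors, which merely deletes
their sites.

Next we need a move which changes the energy by a requested amount and leaves
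the other integrals intact. It acts on a cell. In the anisotropic case a cell is
a single site $i$, and we put
$$
{\bf e}={\bf e}_z,\qquad {\bf d}=(s_i^x,s_i^y,0),\qquad
{\bf f}=-\sum_kJ_{ik}{\bf s}_k .
$$
In the isotropic case it is a bond $(i,j)$ such that some third site is a
neighbor of $i$ but not of $j$, and
$$
{\bf e}=\frac{{\bf s}_i+{\bf s}_j}{|{\bf s}_i+{\bf s}_j|},\qquad
{\bf d}=\frac{{\bf s}_i-{\bf s}_j}{2},\qquad
{\bf f}=-\sum_{k\ne i,j}(J_{ik}-J_{jk}){\bf s}_k .
$$
In both cases ${\bf d}\perp{\bf e}$. A rotation of the spins of the cell about
${\bf e}$ through an angle $\psi$ conserves their lengths and the magnetization.
The only part of $H$ which it changes is $u={\bf f}\cdot{\bf d}$. With
$g={\bf f}\cdot({\bf e}\times{\bf d})$ one has
\begin{equation}
\frac{{\rm d}u}{{\rm d}\psi}=g,\qquad\frac{{\rm d}g}{{\rm d}\psi}=-u,\qquad
r\equiv\sqrt{u^2+g^2}\le\Lambda\equiv2\Delta J_1 ,
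\label{circle}
\end{equation}
so that $r$ does not depend on $\psi$.

The cell is left untouched if $r<2\eta$, if $|g|\le\eta$, or if ${\bf e}$ is
undefined. Otherwise $|u|<a$, where we set $a=\sqrt{r^2-\eta^2}$ and
$a_0=\sqrt{r^2-4\eta^2}$. Introduce the odd function $h$ given by
\begin{equation}
h(u)=u\quad(0\le u\le a_0),\qquad
h(u)=a_0+\frac{(u-a_0)(a-a_0)}{a-u}\quad(a_0<u<a).
\label{h}
\end{equation}
It maps the interval $(-a,a)$ onto the real line with ${\rm d}h/{\rm d}u\ge1$,
and its inverse is piecewise fractional linear. In response to an energy request
$w$, the cell is rotated to the position
\begin{equation}
u'=h^{-1}\big(h(u)+w\big),\qquad g'={\rm sgn}(g)\sqrt{r^2-u'^2},
\label{move}
\end{equation}
that is, through the angle with $\cos\psi=(uu'+gg')/r^2$ and
$\sin\psi=(gu'-ug')/r^2$.

The request $-w$ obviously undoes this move. The accepted energy $u'-u$ lies
between $0$ and $w$. Since $|g|>\eta$ along the arc traversed, no spin is
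displaced by more than $|w|/\eta$. Finally,
\begin{equation}
u'-u=w\qquad\mbox{if}\quad|g|\ge3\eta\quad\mbox{and}\quad|w|\le\eta^2/\Lambda .
\label{full}
\end{equation}
Indeed, in this case $a_0-|u|=(g^2-4\eta^2)/(a_0+|u|)\ge5\eta^2/(2\Lambda)>|w|$,
and only the linear part of $h$ is used.

A reservoir is an ordered list of $K$ cells at mutual distances of at least 3.
Its cells do not affect the fields ${\bf f}$ of one another. A load $q$ is
deposited by a single pass $P_q$ through the list. Starting with $q_1=q$, we
make to cell $b=1,\ldots,K$ the request $w_b$ and update the remainder,
\begin{equation}
w_b={\rm sgn}(q)\min\{|q_b|,\,2|q|/K\},\qquad q_{b+1}=q_b-(u_b'-u_b).
\label{pass}
\end{equation}
The remainders never change sign or grow in magnitude, and the energy changes by
$q-q_{K+1}$. We call the pass complete if $q_{K+1}=0$. This is certainly so when
at least $K/2$ cells accept their requests in full.

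The pass is inverted by running through the list in the same order with the
opposite load,
\begin{equation}
P_{-q}=P_q^{-1}.
\label{inv}
\end{equation}
For if the remainder at cell $b$ in the second pass is $-q_b$, then the request
is $-w_b$, the cell returns from $u_b'$ to $u_b$, and the next remainder is
$-q_{b+1}$. Equation (\ref{inv}) follows by induction, whether or not the pass
is complete.

We use two reservoirs, with the sets of sites $V$ and $V'$ and the passes $P$ and
$P'$. The distance between $V$ and $V'$ is taken to be at least $L+3$. Such
reservoirs exist whenever $N\ge2\Delta^{L+5}$. A maximal set of sites at mutual
distances of at least $L+5$ has no fewer than $N/\Delta^{L+5}$ elements. Each of
these sites belongs to a cell. In the isotropic case this is because the site
and its neighbors would otherwise form an isolated cluster, with every pair of
them bonded. Dividing the cells into two equal lists, with one discarded if
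necessary, gives $\sigma\ge1/(4\Delta^{L+5})$.

We can now divide the energy defect. Let $X^\circ$ be the configuration $X$ with
the spins of $V$ set to zero. The part $\delta(X^\circ)$ is independent of the
spins of $V$ by construction. The key observation concerns the other part,
regarded as a function of the configuration $Y$ after the step,
\begin{equation}
Q(Y)=\delta(W^\circ)-\delta(W),\qquad W=\Psi_\tau^{-1}Y .
\label{Q}
\end{equation}
{\it The function $Q(Y)$ does not depend on the spins of $Y$ in $V'$.}

To see this, let $U_0$ consist of $V$ and its neighbors. For $l=1,\ldots,L$, call
a move of the $l$th layer inner if it involves a site of $U_{l-1}$, and form
$U_l$ by adding to $U_{l-1}$ the sites of these moves. A move which is not inner
has no site in common with the inner moves of its own or earlier layers, and so
it commutes with them. Therefore $\Psi_\tau=\Psi_{\rm in}\Psi_{\rm out}$, where
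$\Psi_{\rm out}$ involves no site of $U_0$ and $\Psi_{\rm in}$ involves only
sites of $U_L$.

Put $\tilde W=\Psi_{\rm out}W=\Psi_{\rm in}^{-1}Y$. Then
$\Psi_{\rm out}W^\circ=\tilde W^\circ$. Moreover, $H(W)-H(W^\circ)$ depends only
on the spins of $U_0$, and thus it equals $H(\tilde W)-H(\tilde W^\circ)$. It
follows that
\begin{equation}
Q(Y)=\big[H(\Psi_{\rm in}\tilde W^\circ)-H(\tilde W^\circ)\big]
-\big[H(\Psi_{\rm in}\tilde W)-H(\tilde W)\big].
\label{cone}
\end{equation}
Each bracket contains only the spins of $\tilde W$ on $U_L$ and its neighbors,
and these are determined by the spins of $Y$ on the same sites. All such sites
lie within the distance $L+2$ of $V$, which proves the assertion.

The proof requires only that $V'$ avoid $U_L$ and its neighbors, and this
usually permits a much closer arrangement. Take, for instance, the simple cubic
lattice with $p=2$, and put the two classes of bonds along one axis in the middle
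of the symmetric product. The sets $U_l$ then advance along this axis only three
times. One can place $V$ and $V'$ in the planes numbered $0$ and $6$ modulo $12$.

The corrected propagation $Z=G_\tau X$ consists of three stages,
\begin{equation}
W=P_{-\delta(X^\circ)}X,\qquad Y=\Psi_\tau W,\qquad Z=P'_{Q(Y)}Y .
\label{G}
\end{equation}
The first pass changes only the spins of $V$, so that $W^\circ=X^\circ$. The
second changes only those of $V'$, so that $Q(Z)=Q(Y)$. By Eq.~(\ref{inv}) the
inverse map is therefore explicit as well,
\begin{equation}
Y=P'_{-Q(Z)}Z,\qquad W=\Psi_{-\tau}Y,\qquad X=P_{\delta(W^\circ)}W .
\label{Ginv}
\end{equation}
Our reservoir spin dynamics (RSD) algorithm is the symmetric combination
\begin{equation}
S_\tau=G_{-\tau/2}^{-1}\,G_{\tau/2},
\label{S}
\end{equation}
where $\delta$ and $Q$ are computed with the step size of the corresponding
factor.

Property (A) is now immediate. One step takes six evaluations of
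$\Psi_{\pm\tau/2}$, two for Eq.~(\ref{G}) and four for Eq.~(\ref{Ginv}), together
with four passes and a fixed number of energy sums. Every stage conserves the
spin lengths and magnetization, and
$S_{-\tau}=G_{\tau/2}^{-1}G_{-\tau/2}=S_\tau^{-1}$.

The algorithm is reversible in the physical sense too. Let $R$ be the inversion
${\bf s}_i\to-{\bf s}_i$, or a reflection of all spins in a plane (containing the
$z$ axis in the anisotropic case). It reverses each elementary move, so that
$R\Psi_\tau R=\Psi_{-\tau}$. It also commutes with the passes at a given load,
because it preserves $u$ and $|g|$ and maps the arcs of Eq.~(\ref{move}) onto
such arcs. Thus $RG_\tau R=G_{-\tau}$ and $RS_\tau R=S_\tau^{-1}$.

The accuracy is established as follows. By Eq.~(\ref{base}) every load is at most
$cN\tau^{p+1}$ in magnitude, and hence
\begin{equation}
|w_b|\le c\,\tau^{p+1}/\sigma .
\label{w}
\end{equation}
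A pass thus displaces each spin by at most $c\tau^{p+1}/(\sigma\eta)$. Further,
Eq.~(\ref{eom}) and Gronwall's inequality give
$\|\Phi_tX-\Phi_tY\|\le e^{c|t|}\|X-Y\|$. Combining these two facts with
Eq.~(\ref{base}) for the six stages of Eq.~(\ref{S}) yields the first estimate in
Eq.~(\ref{acc}). The second follows by summing the propagated one-step errors.
This proves (B).

We turn to the energy. If both passes in Eq.~(\ref{G}) are complete, then
\begin{equation}
H(Z)-H(X)=-\delta(X^\circ)+\delta(W)+\big[\delta(W^\circ)-\delta(W)\big]=0 ,
\label{energy}
\end{equation}
and the same cancellation occurs in Eq.~(\ref{Ginv}). To guarantee completeness,
we assign to each cell the quantity
\begin{equation}
\gamma={\bf f}\cdot({\bf e}_z\times{\bf s}_i)\qquad\mbox{or}\qquad
\gamma={\textstyle\frac12}\,{\bf f}\cdot({\bf s}_j\times{\bf s}_i)
\label{gamma}
\end{equation}
in the anisotropic and isotropic cases, respectively. A configuration is called
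{\it regular} if $|\gamma|\ge4\eta$ for at least half of the cells of each
reservoir. Note that $\gamma=g$ in the first case and
$\gamma=g|{\bf s}_i+{\bf s}_j|/2$ in the second, so that $|g|\ge|\gamma|$.

Since $\gamma$ is a polynomial in a bounded number of spins, it changes during a
step by at most $c[\tau+\tau^{p+1}/(\sigma\eta)]$. With a suitable constant in
the restriction on $\tau$ stated in (C), this change does not exceed $\eta$, and
the right-hand side of Eq.~(\ref{w}) does not exceed $\eta^2/\Lambda$. If the step
starts from a regular configuration, then in each of the four passes at least
$K/2$ cells satisfy the conditions of Eq.~(\ref{full}). All the passes are thus
complete, which proves (C).

It remains to show that irregular configurations are practically never met. We
first estimate their Gibbs probability. Consider one cell, and let $k$ be a
neighbor of $i$ (in the isotropic case, a third site which is not a neighbor of
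$j$). Fix all the spins except ${\bf s}_i$ and ${\bf s}_k$. The conditional
density of these two spins with respect to the uniform distribution is at most
$e^{c\beta}$. The quantity $\gamma$ is a linear function of ${\bf s}_k$ plus a
constant, and its vector coefficient has a length of at least
$\frac12J_0\sin\vartheta$. Here $\vartheta$ is the angle between ${\bf s}_i$ and
${\bf e}_z$ or ${\bf s}_j$, respectively.

Any projection of a uniformly distributed unit vector is uniform on $[-1,1]$, and
the mean of $1/\sin\vartheta$ over the sphere is $\pi/2$. The conditional
probability of $|\gamma|<4\eta$ is therefore at most
$4\pi\eta e^{c\beta}/J_0$. This does not exceed $1/16$ for the values of $\eta$
specified in (D). The other cells of the same reservoir are at a distance of at
least 3, so that their values of $\gamma$ contain neither ${\bf s}_i$ nor
${\bf s}_k$. By successive conditioning, $m$ prescribed cells all have
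$|\gamma|<4\eta$ with probability at most $16^{-m}$. Summing over the at most
$2^K$ subsets of each reservoir, we obtain
\begin{equation}
{\rm Prob}\{X\ \mbox{is irregular}\}\le2\cdot2^K\,16^{-K/2}=2^{1-K}.
\label{irr}
\end{equation}

The numerical trajectory does not preserve the Gibbs distribution exactly, and so
we must also control the change of phase-space volume. As a function of $w$, the
move (\ref{move}) solves the equation ${\rm d}\psi/{\rm d}w=\chi(u)/g$. Here
$\chi=({\rm d}h/{\rm d}u)^{-1}$, and the right-hand side is continued by zero to
$|g|\le\eta$. According to Eq.~(\ref{h}), $\chi=1$ for $|u|\le a_0$ and
$\chi=(a-|u|)^2/(a-a_0)^2$ for $a_0<|u|<a$, where
$a-a_0=3\eta^2/(a+a_0)\ge3\eta^2/(2r)$. The right-hand side is thus continuous,
and
\begin{equation}
\left|\frac{\rm d}{{\rm d}\psi}\frac{\chi}{g}\right|
=\left|\frac{{\rm d}\chi}{{\rm d}u}+\frac{\chi u}{g^2}\right|
\le\frac{4r}{3\eta^2}+\frac{r}{\eta^2}\le\frac{3\Lambda}{\eta^2}.
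\end{equation}
Consequently, the move stretches arcs of the circle by factors lying between
$\exp(\pm3\Lambda|w|/\eta^2)$.

Rotations of a cell through a fixed angle preserve the volume. The volume element
is therefore the product of ${\rm d}\psi$ and a measure on the remaining
variables. The request $w_b$ is a function of these remaining variables alone,
because the load does not depend on the reservoir, while the preceding remainders
can be recovered from the cells already moved. Integrating over one angle at a
time and using Eq.~(\ref{w}), we find that $S_\tau$ changes the volume of any
measurable set by a factor between $e^{-\kappa}$ and $e^{\kappa}$, where
\begin{equation}
\kappa=cN\tau^{p+1}/\eta^2 .
\label{vol}
\end{equation}

Now consider the initial configurations whose trajectories first become irregular
after $m$ steps. On this set $S_\tau^m$ is one-to-one and conserves $H$, by (A)
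and (C), and it contracts volumes by a factor no smaller than $e^{-m\kappa}$. Its
image consists of irregular configurations. By Eq.~(\ref{irr}), the Gibbs
probability of the set is at most $e^{m\kappa}2^{1-K}$. The restriction on $n\tau$
in Eq.~(\ref{prob}) ensures that $n\kappa\le\frac12K\ln2$. Summation over
$m=0,\ldots,n-1$ then gives the bound $2n\,2^{-K/2}$, and the proof of (D) is
finished.

Irregular configurations do exist. Examples are the collinear states and localized
excitations on a collinear background. For them (A) and (B) still hold, but the
energy may change by the undeposited remainders, which are known exactly and do not
exceed $cN\tau^{p+1}$. If conservation without any exception is preferred, one can
borrow the reversal on rejection from hybrid Monte Carlo methods \cite{Horowitz}.
Let $R$ be the reflection in a plane containing ${\bf M}$ (or the $z$ axis), chosen
as a function of the conserved magnetization only. Replace $S_\tau X$ by $RX$
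whenever $H(S_\tau X)\ne H(X)$. The involution $RS_\tau$ maps the set of accepted
configurations onto itself. The modified step is therefore again $R$ times an
involution. It is explicit, reversible, and conserves all the integrals for every
$X$ and $\tau$, at the price of losing accuracy in the rejected steps.

The loads in Eq.~(\ref{G}) are sums over the whole system, and one may ask whether
a purely local rule could do the same job. Consider a periodic hypercubic lattice
of side $\ell$, with the nearest-neighbor exchange $J\ne0$ and any $\lambda$ and
$C$. Let $\Theta_\tau$ be a map of unit spins, twice continuously differentiable
in $(\tau,X)$, which agrees with $\Phi_\tau$ to the first order in $\tau$ and
commutes with rotations about the $z$ axis. Suppose that it updates each spin using
only the spins within a distance $\rho$, where $\ell>4\rho+2$. {\it Then, for all
sufficiently small $\tau\ne0$, the map $\Theta_\tau$ cannot conserve both $H$ and
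$M_z$.}

Assume that it does for a sequence $\tau\to0$. The state with all
${\bf s}_i={\bf e}_z$ is the only one with $M_z=N$, and hence it is a fixed point.
Let $B$ be the linearization of $\Theta_\tau$ at this point in the variables
$\zeta_i=s_i^x+{\rm i}s_i^y$. It is complex linear because of the rotational
symmetry. The quadratic part of $M_z$ is $-\frac12\sum_i|\zeta_i|^2$, and that of
$H$ is a multiple of this sum minus
$J\sum_{\langle ij\rangle}{\rm Re}\,\zeta_i^*\zeta_j$. Their conservation means
that $B$ is unitary and commutes with the adjacency matrix of the lattice, whose
eigenvalues are $\epsilon({\bf k})=2\sum_\nu\cos k_\nu$. We write
$$
B\,e^{{\rm i}{\bf k}\cdot{\bf r}}=\sum_{{\bf k}'}v_{{\bf k}'}({\bf k})\,
e^{{\rm i}({\bf k}+{\bf k}')\cdot{\bf r}} ,
$$
where, by locality, each $v_{{\bf k}'}$ is a trigonometric polynomial of degree at
most $\rho$ in every $k_\nu$. The commutation gives
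$v_{{\bf k}'}({\bf k})[\epsilon({\bf k}+{\bf k}')-\epsilon({\bf k})]=0$ for all
allowed ${\bf k}$. Since $\ell>2\rho+2$, this is an identity between polynomials.
The bracket is not identically zero for ${\bf k}'\ne0$, so that only $v_0$
survives.

The rest is the known fact that a homogeneous local scalar unitary map is trivial
\cite{Meyer}. Namely, $|v_0|^2=1$ holds identically because $\ell>4\rho$, and an
invertible trigonometric polynomial is a single exponential. Thus $B$ is a lattice
translation times a phase. For small $\tau$ it is close to the identity and must be
a pure phase, so that ${\rm d}B/{\rm d}\tau$ at $\tau=0$ is diagonal. This
contradicts Eq.~(\ref{eom}), whose linearization has the off-diagonal elements
${\rm i}J$.

If $\Theta_\tau$ is analytic in the spins, the violation of a conservation law at
one configuration implies its violation at almost all of them. This covers the
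usual decomposition schemes, as well as any fixed number of simultaneous iterations
of the length-preserving mid-point formula of Ref.~\cite{OMF}, once the lattice is
large enough.

A local algorithm can nevertheless come very close. Let $C=0$, and let every bond
join two sublattices ${\cal A}$ and ${\cal B}$. Consider the staggered red-black
scheme \cite{Frank}, in which the sublattices are advanced in turn by the rule
${\bf s}_i'-{\bf s}_i=\frac\tau2{\bf\Omega}_i\times({\bf s}_i+{\bf s}_i')$. This is
an explicit rotation about ${\bf\Omega}_i$ through the angle
$2\arctan(\tau\Omega_i/2)$. We take the symmetric form of the scheme, where
${\cal A}$ is rotated through half of this angle before and after the update of
${\cal B}$. It is of the second order and reversible, and it conserves the energy,
spin lengths and phase-space volume. It has in addition an invariant which we have
not found in the literature. {\it For all configurations and step sizes, the vector}
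\begin{equation}
{\bf M}_\tau={\bf M}+\sum_{i\in{\cal A}}
\Big(\sqrt{1+\tau^2\Omega_i^2/4}-1\Big)\,{\bf s}_i^\perp
\label{Mtau}
\end{equation}
{\it is conserved exactly (only its $z$ component if $\lambda\ne1$).} Here
${\bf s}_i^\perp$ is the part of ${\bf s}_i$ perpendicular to ${\bf\Omega}_i$.

Indeed, let ${\bf T}=\sum_{i\in{\cal A}}{\bf\Omega}_i\times{\bf s}_i$. The same sum
over ${\cal B}$ equals $-{\bf T}$, with the same reservation for $\lambda\ne1$. A
full update of ${\cal A}$ therefore gives
${\bf M}'-\frac\tau2{\bf T}'={\bf M}+\frac\tau2{\bf T}$, and an update of ${\cal B}$
gives ${\bf M}'+\frac\tau2{\bf T}'={\bf M}-\frac\tau2{\bf T}$. Hence
${\bf M}+\frac\tau2{\bf T}$ takes the same value before every full update of
${\cal A}$. The vector ${\bf s}_i+\frac\tau2{\bf\Omega}_i\times{\bf s}_i$ is obtained
from ${\bf s}_i$ by the rotation through $\arctan(\tau\Omega_i/2)$, followed by
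stretching the perpendicular part by the factor $\sqrt{1+\tau^2\Omega_i^2/4}$. In
terms of the half-rotated spins the invariant thus takes the form (\ref{Mtau}). In
particular, the magnetization per spin never deviates from its initial value by more
than $\tau^2\Omega_{\max}^2/4$, where $\Omega_{\max}$ is the largest possible local
frequency.

To summarize, the conservation laws of spin dynamics can be satisfied by a
reversible algorithm in a finite number of operations. Compared with the mid-point,
collocation and symmetric projection methods, the RSD algorithms offer (i) the
absence of iterations and convergence tolerances, and (ii) conservation and
reversibility which are exact at a fixed cost per spin. Compared with the
decomposition methods, they offer (i) simultaneous conservation of energy and
magnetization, and (ii) an explicit energy-conserving treatment of single-site
anisotropy. Compared with explicit energy corrections, they offer exact
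reversibility. The construction is limited to short-range exchange and to systems
large enough to hold two separated reservoirs. The phase-space volume is preserved
only within the bound (\ref{vol}), and the constants in our estimates have not been
optimized. We have made no numerical tests, so that the best choice of $\eta$ and the
actual gain in computer time remain to be determined.

\end{document}
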